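# A spanning-tree proof of the Su–Ye theorem on homology equivalences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su and Ye proved that a homomorphism $\pi_1(X)\to G$ is induced by a map $X\to Y$ that is a homology isomorphism in degrees $\ge 2$ if and only if it is onto on $H_2$. We give a short proof. The space $Y$ is a three-dimensional "spanning tree", relative to $X$, in a deliberately redundant model of $K(G,1)$. Its homology is read off from cellular chains, with no exact sequence. We also determine the coefficient groups for which the theorem holds, and deduce a corrected and sharp form of its manifold version.

## 1. Introduction

CW complexes are connected and based at a vertex. Homology is cellular, with untwisted coefficients.

**Theorem 1.** *Let $X$ be a CW complex and $\alpha\colon\pi_1(X)\to G$ a homomorphism. Let $R$ be an abelian group that is torsion-free or satisfies $pR=0$ for a prime $p$. The following are equivalent.*

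*(i) $H_2(\alpha)\colon H_2(\pi_1(X);R)\to H_2(G;R)$ is onto.*

*(ii) There are a CW complex $Y$ with $\pi_1(Y)=G$ and a cellular map $f\colon X\to Y$ that induces $\alpha$ on $\pi_1$ and isomorphisms $H_q(X;R)\to H_q(Y;R)$ for all $q\ge2$.*

*In (ii), $Y$ can be obtained from $X$ by attaching cells of dimensions $1,2,3$. It can be taken finite if $X$ is finite and $G$ is finitely presented.*

For $R$ a subring of $\mathbb Q$ or $R=\mathbb Z/p$, this is the main theorem of Su and Ye [SY, Theorem 1.1].

### Previous work

Repairing homology by attaching 3-cells goes back to Kervaire [K] and to Quillen's plus construction. Bousfield [Bo, Lemma 6.1] treated the case where $H_1(\alpha)$ is bijective, and Ye [Y1] the case where it is injective. Levin treated $G=1$, $R=\mathbb Z$ by a chain-level argument, which Dranishnikov [D] recast as a diagram chase.

The only proof of the general statement that I know is the one in [SY], which follows [Y1]. After building a complex $W\supset X$ with fundamental group $G$, it has three stages:

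1. It compares the Hopf exact sequences of $X$ and $W$ with the sequence of the pair. A diagram chase shows that spheres generate the image of $H_2(W;R)\to H_2(W,X;R)$.
2. It uses Ye's lemma that $R$ is a "$G$-dense ring" to find a basis of spheres, and attaches 3-cells along them.
3. It computes the resulting homology with two more diagrams and a five-lemma argument.

### What is new

We construct the same kind of space, but in the opposite order: we first attach *all* possible 3-cells and then keep a basis. This simplifies each stage.

- The space $Y$ lies inside $K(G,1)$, so hypothesis (i) applies directly to its cycles. Stage 1 disappears.
- The boundaries of the individual 3-cells form a group, so every basis of that group consists of boundaries of cells. No density lemma is needed.
- Stage 3 reduces to the definition of a basis. Independence and spanning give the required isomorphisms.

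Choosing cells whose boundaries form a basis is the idea behind cellular spanning forests [DKM] and is related to spatial homology truncation [Ba]. Over $\mathbb Z$ such a choice is not always possible, because a generating set such as $\{2,3\}\subset\mathbb Z$ need not contain a basis. The redundant model removes this obstacle.

Section 2 contains the whole proof of Theorem 1. The other sections are supplements. Section 3 shows that the class of coefficients cannot be enlarged. Section 4 treats the manifold version [SY, Theorem 1.3]. The classification of one-sided $h$-cobordisms in [SY] is independent of these results and is not discussed here.

## 2. Proof of Theorem 1

We use van Kampen's theorem, the cellular boundary formula, the freeness of subgroups of free abelian groups, and two textbook facts [H, Proposition 1B.9 and Example 4.17]:

- Based homotopy classes of maps $Z\to K(G,1)$ correspond to homomorphisms $\pi_1(Z)\to G$.
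- Every CW complex $Z$ can be enlarged to a $K(\pi_1(Z),1)$ by attaching 3-cells to kill $\pi_2$, then 4-cells to kill $\pi_3$, and so on.

This enlargement adds no 2-cells, so $H_2(Z;R)\to H_2(\pi_1(Z);R)$ is onto. Taking $Z=X$ shows that (i) is equivalent to

> (i′) the map $H_2(X;R)\to H_2(G;R)$ determined by $\alpha$ is onto.

Taking $Z=Y$ shows that (ii) implies (i′). We prove the converse.

**Step 1: attach all 3-cells.** Let $P$ be a presentation 2-complex of $G$. For each $x$ in a generating set of $\pi_1(X)$, attach a 2-cell to $X\vee P$ along an edge loop representing $x\,\alpha(x)^{-1}\in\pi_1(X)*G$. By van Kampen's theorem, the resulting complex $W$ has fundamental group $G$, and $X\subset W$ induces $\alpha$.

For *every* $s\in\pi_2(W)$, attach a 3-cell $e_s$ along a cellular representative of $s$. This kills $\pi_2$. Add cells of dimension $\ge4$ to obtain $K=K(G,1)$.

**Step 2: keep a basis.** Put $\Lambda=\mathbb Z$ if $R$ is torsion-free, and $\Lambda=\mathbb Z/p$ otherwise. Let
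$$d(s)\in C_2(K,X;\Lambda)$$
be the boundary of $e_s$ modulo $X$. Its coefficient on a 2-cell $e$ outside $X$ is the degree of
$$S^2\xrightarrow{\ s\ }W\longrightarrow W/(W\smallsetminus e)=S^2,$$
which is additive in $s$. So the elements $d(s)$ form a subgroup of $C_2(K,X;\Lambda)$, and hence a free $\Lambda$-module. Choose $S\subset\pi_2(W)$ so that $(d(s))_{s\in S}$ is a basis of it, and put
$$Y=W\cup\bigcup_{s\in S}e_s\ \subset K .$$

Then $\pi_1(Y)=G$, and the inclusion $f\colon X\to Y$ induces $\alpha$. If $X$ is finite and $G$ is finitely presented, take $W$ finite. Then $C_2(K,X;\Lambda)$ has finite rank, so $S$ and $Y$ are finite.

By the choice of $S$, with coefficients in $\Lambda$,
$$\partial\ \text{ maps }\ C_3(Y,X)\ \text{ isomorphically onto }\ \partial C_3(K,X)\subset C_2(K,X).\tag{$*$}$$
Since $R$ is a flat $\Lambda$-module, $(*)$ also holds with coefficients in $R$. We use these coefficients in the last step.

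**Step 3: read off the homology.** Let $c$ be a chain of $Y$ of dimension $\ge3$. *If $\partial c$ lies in $X$, then $c$ lies in $X$.* In dimension 3 this is the injectivity in $(*)$, and in higher dimensions $Y$ has no cells outside $X$.

Applied to cycles, this shows that $H_q(f)$ is onto for $q\ge3$. Applied to chains bounding a cycle of $X$, it shows that $H_q(f)$ is injective for $q\ge2$.

Finally, let $z$ be a 2-cycle of $Y$. By (i′), there is a 3-chain $c$ of $K$ such that $z-\partial c$ lies in $X$. By the surjectivity in $(*)$, we can choose $c$ in $Y$. So $H_2(f)$ is onto. ∎

**Remark.** Hypothesis (i′) enters only in the last paragraph. For arbitrary $\alpha$, that paragraph shows that a class in $H_2(Y;R)$ comes from $X$ whenever its image in $H_2(G;R)$ does. Since $H_2(Y;R)\to H_2(G;R)$ is onto, we always have $\operatorname{coker}H_2(f)\cong\operatorname{coker}H_2(\alpha)$.

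## 3. The coefficients are optimal

Theorem 1 covers every integral domain. This includes $\mathbb Z[i]$, which Ye showed is not $G$-dense for $G=1$ [Y1, §2]. No further coefficient groups are possible.

**Proposition 2.** *Suppose that the conclusions of Theorem 1, including the finiteness clause, hold for an abelian group $R$. Then $R$ is torsion-free or $pR=0$ for a prime $p$.*

*Proof.* Suppose that $R[p]=\{r\in R:pr=0\}$ is nonzero for some prime $p$. Take $X=S^1\cup_p e^2$ and $G=1$. We obtain a finite simply connected $Y$ with $H_2(Y;R)\cong R[p]$ and $H_3(Y;R)=0$. By universal coefficients, the finitely generated group $A=H_2(Y;\mathbb Z)$ satisfies
$$A\otimes R\cong R[p],\qquad \operatorname{Tor}(A,R)=0 .$$
The second equation shows that $A$ has no $p$-torsion. The first then shows that $A$ is infinite. So $A$ has a summand $\mathbb Z$, and $R$ is isomorphic to a summand of $R[p]$. Hence $pR=0$. ∎

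## 4. The manifold version

Let $X$ be a closed connected smooth manifold of dimension $n\ge5$, and let $G$ be finitely presented. Homology now has integer coefficients. Say that $\alpha\colon\pi_1(X)\to G$ is *realizable* if there is a compact connected smooth cobordism $(V;X,X')$ with $\pi_1(V)=G$ such that $X\subset V$ induces $\alpha$ and isomorphisms on $H_q$ for all $q\ge2$.

Building on [Y2], Theorem 1.3 of [SY] asserts the following: if $X$ is spin or $\ker H_1(\alpha)$ is torsion-free, then $\alpha$ is realizable exactly when $H_2(\alpha)$ is onto.

That statement needs an orientation hypothesis. Let $X$ be the nonorientable linear $S^{n-1}$-bundle over $S^1$, and let $G=1$. Then $\ker H_1(\alpha)=\mathbb Z$ and $H_2(\alpha)$ is onto. But a simply connected $V$ is orientable, so $X$ cannot be a component of its boundary.

The inclusion $Y\subset K(G,1)$ leads to the exact criterion. Say that a class in $H^*(X;\mathbb Z/2)$ *comes from $G$* if it is pulled back along the map $X\to K(G,1)$ determined by $\alpha$. Put $N=\ker\big(H_2(X)\to H_2(G)\big)$.

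**Theorem 3.** *The homomorphism $\alpha$ is realizable if and only if the following three conditions hold:*

1. *$H_2(\alpha)$ is onto;*
2. *$w_1(X)$ comes from $G$;*
3. *$w_2(X)$ comes from $G$ or evaluates nontrivially on $N$.*

*Condition 3 follows from conditions 1 and 2 if $X$ is spin or if $\ker H_1(\alpha)$ has no element of order two.*

In particular, the assertion of [SY] holds for orientable $X$.

We use the basic step of surgery below the middle dimension [W, Theorem 1.1 and its corollary]:

> Let $g\colon M\to Z$ be a map from a closed smooth $n$-manifold to a finite complex. Let $\xi$ be a stable vector bundle over $Z$, and fix a stable isomorphism $TM\cong g^*\xi$. If $2r<n$, every element of $\pi_{r+1}(g)$ is represented by the core of an $(r+1)$-handle attached to $M\times[0,1]$, over which both $g$ and the stable isomorphism extend.

The next lemma is the standard cell-by-cell application of this step; compare [W, Theorem 1.2].

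**Lemma 4.** *Let $Y$ be obtained from $X$ by attaching finitely many cells of dimensions $1,2,3$. If $w_1(X)$ and $w_2(X)$ extend over $Y$, then there are a cobordism $(V;X,X')$ and a homotopy equivalence $V\to Y$ that is the identity on $X$.*

*Proof.* The map
$$(w_1,w_2)\colon BO\to K(\mathbb Z/2,1)\times K(\mathbb Z/2,2)$$
is bijective on $\pi_1$ and $\pi_2$ and onto on $\pi_3$, so its homotopy fibre is 2-connected. Since $(Y,X)$ has dimension at most 3, the stable tangent bundle of $X$ extends to a stable bundle $\xi$ over $Y$.

Start with $X\times[0,1]$ and treat the cells in order of dimension. Suppose that we have a cobordism $V_i$ built with handles of index at most 3, a homotopy equivalence $g\colon V_i\to Y_i$ rel $X$ to the subcomplex treated so far, and a stable isomorphism $TV_i\cong g^*\xi$.

Let $M$ be the upper boundary of $V_i$. Seen from $M$, the handles have index at least $n-2\ge3$, so $(V_i,M)$ is 2-connected. The attaching map $S^r\to Y_i$ of the next cell has $r\le2$, so it factors through $M$ up to homotopy. The cell therefore gives an element of $\pi_{r+1}(M\to Y_{i+1})$.

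Since $2r<n$, the surgery step realizes this element by a handle, and the stable isomorphism extends. The core of the handle represents the new cell, so $V_{i+1}\to Y_{i+1}$ is again a homotopy equivalence. ∎

*Proof of Theorem 3.* Recall that a class in $H^2(-;\mathbb Z/2)$ extends over added cells of dimension $\ge3$ exactly when it vanishes on the attaching spheres of the 3-cells.

*Necessity.* Let $V$ realize $\alpha$. Condition 1 follows from Theorem 1. Enlarge $V$ to a $K(G,1)$ by cells of dimension $\ge3$. The class $w_1(V)$ extends over it and restricts to $w_1(X)$, which gives condition 2.

Suppose that $w_2(X)$ vanishes on $N$. A spherical class in $H_2(V)\cong H_2(X)$ maps to zero in $H_2(G)$, so it lies in $N$. Thus $w_2(V)$ vanishes on spherical classes and extends over $K(G,1)$. This gives condition 3.

*Sufficiency.* Take $X\subset W\subset Y\subset K$ from Section 2, with $R=\mathbb Z$ and $Y$ finite. A class that comes from $G$ extends over $K$, and hence over $Y$. By Lemma 4, it remains only to extend $w_2(X)$ when $\langle w_2(X),z\rangle=1$ for some $z\in N$.

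Since $H^3(W,X;\mathbb Z/2)=0$, the class $w_2(X)$ extends to some $u\in H^2(W;\mathbb Z/2)$. Since $z$ vanishes in $K$, its image in $H_2(W)$ is an integer combination of attaching spheres. It is therefore represented by a single $t\in\pi_2(W)$. We have $u(t)=1$, and $d(t)=0$ because $z$ comes from $X$.

Replace each $s\in S$ having $u(s)=1$ by $s+t$. This leaves the basis $(d(s))$ unchanged, so it is another valid choice in Step 2. Now $u$ vanishes on $S$ and extends over $Y$, and Lemma 4 applies.

*The last assertion.* The spin case is immediate. Suppose that conditions 1 and 2 hold and that the finitely generated group $A=\ker H_1(\alpha)$ has no element of order two. We have $H_3(Y,X)=0$ by $(*)$, and $H_2(Y,X)\cong A$ because $H_2(f)$ is onto. Hence
$$H^3(Y,X;\mathbb Z/2)\cong\operatorname{Ext}(A,\mathbb Z/2)=0 .$$
So $w_2(X)$ extends over $Y$. By Lemma 4, $\alpha$ is realizable, and condition 3 follows by necessity. ∎

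Condition 3 cannot be dropped. For $X=\mathbb{RP}^5$ and $G=1$, conditions 1 and 2 hold, but $N=H_2(X)=0$ and $w_2(X)\ne0$.
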